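# A short proof of the persistent hub dichotomy of Dereich and Mörters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dereich and Mörters proved that their preferential attachment network, with a concave increasing attachment rule $f$, has a persistent hub if and only if $\sum_k f(k)^{-2}<\infty$, and that otherwise the index of the hub tends to infinity in probability. We give a short, self-contained proof from one family of product martingales. The proof needs neither concavity nor monotonicity. When the series diverges and $\inf f>0$, it also shows that the index of the hub tends to infinity almost surely.

## 1. Introduction

### The model

Fix $f:\{0,1,2,\dots\}\to(0,\infty)$ with $f(k)\le k+1$. At time $1$ the network consists of vertex $1$. In the step from time $n$ to time $n+1$, vertex $n+1$ is added. Independently for each $m\le n$, it sends an edge to $m$ with probability $f(Z_m(n))/n$, where $Z_m(n)$ is the indegree of $m$ at time $n$.

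Equivalently, take independent uniform variables $U_{m,n}$ on $[0,1]$, put $Z_m(n)=0$ for $1\le n\le m$, and set
$$
Z_m(n+1)=Z_m(n)+\mathbf 1\{U_{m,n}\le f(Z_m(n))/n\}\qquad(n\ge m).
$$
Here $f(Z_m(n))\le Z_m(n)+1\le n$. The processes $Z_1,Z_2,\dots$ are independent. Each tends to infinity almost surely, since the probability of staying at $k$ forever from time $n$ on is $\prod_{\ell\ge n}(1-f(k)/\ell)=0$.

A vertex is a *hub at time $n$* if its indegree is maximal at that time, with ties allowed. It is a *persistent hub* if it is a hub at all but finitely many times.

### Previous results

The main theorem of Dereich and Mörters [2, Theorem 1.7] states the following for increasing concave $f$.

- *Strong preference.* If $\sum_k f(k)^{-2}<\infty$, then almost surely there is a single persistent hub.
- *Weak preference.* If $\sum_k f(k)^{-2}=\infty$, then almost surely there is no persistent hub, and the index of the hub tends to infinity in probability.

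They note in [2, Remark 1.8] that the weak case does not need concavity. In the strong case without concavity, they obtain only that finitely many vertices are ever hubs.

Later work treats models in which each new edge chooses its endpoint with probability *proportional* to $f$ of the degree. Galashin [4] proved persistence for convex unbounded $f$. Banerjee and Bhamidi [1] obtained both phases without concavity, under other technical assumptions, using continuous-time embeddings, concentration inequalities and a functional central limit theorem.

For trees, Iyer [5, Corollary 2.12 and Example 2.14] proved that a persistent hub exists if and only if $\sum_k f(k)^{-2}<\infty$, for every $f$ with $f(k)\le C(k+1)$. His proof uses a branching process embedding and results on series of independent random variables. He also showed that this criterion fails for trees when $f$ is unrestricted [6].

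These later theorems do not cover the model above. For that model, the proof in [2] is the only one I know.

### What is new

**Theorem.** *Let $0<f(k)\le k+1$ for all $k\ge0$.*

**(a)** *If $\sum_k f(k)^{-2}<\infty$, then almost surely only finitely many vertices are ever hubs, and one vertex is the unique hub at all sufficiently large times.*

**(b)** *If $\sum_k f(k)^{-2}=\infty$, then almost surely there is no persistent hub. If moreover $\inf f>0$, then almost surely every vertex is a hub only finitely often. That is, the smallest index of a hub at time $n$ tends to infinity almost surely.*

An increasing $f$ has $\inf f=f(0)>0$, so this contains the full statement of [2, Theorem 1.7]. It also removes concavity and monotonicity, and improves convergence in probability to almost sure convergence.

The main contribution is the proof. The separate arguments of [2] are replaced by one martingale $W_\theta$, used at different values of the parameter $\theta$.

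| Task | Argument in [2] | Argument here |
|---|---|---|
| Centred degrees converge | Growth and quadratic variation estimates (Lemma 2.1) | $W_{\delta}$ and $W_{-\delta}$ are positive, so they converge |
| The limits are distinct | Recursive bound on point probabilities, using concavity (Proposition 2.2) | $\mathbb E W_{it}=1$ |
| Late vertices never lead | Occupation-time martingales and a Bernstein-type inequality (Proposition 5.1, Lemmas 5.2, 5.3, A.3) | Doob's inequality for $W_2$ |
| Weak preference | Functional martingale central limit theorem (Lemma 2.1) | Doob's inequality for an average of stopped copies of $W_\theta$ |

The rescaling $\Phi$ below and the three-step outline of part (a) come from [2]. For affine $f$, our martingales are analogues of those Móri [7] used for the maximal degree of the Barabási–Albert tree. The reciprocal of the product $g_\theta(k)$ below is the Laplace transform of a passage time of a pure birth process, familiar from [8]. Exponential moments are also used to exclude late vertices in [5].

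We use the first Borel–Cantelli lemma, bounded convergence, uniqueness of characteristic functions, and two textbook facts [3, Chapter 4]:

- A nonnegative martingale converges almost surely to a finite limit.
- *Doob's inequality.* A nonnegative submartingale $S$ satisfies $\mathbb P(\sup_n S_n>x)\le \sup_n\mathbb E S_n/x$ for $x>0$.

No result of the other cited works is used. The letter $C$ denotes finite constants depending only on $f$.

## 2. The martingale

For complex $\theta$ with $\operatorname{Re}\theta>-1$, define
$$
g_\theta(k)=\prod_{j=0}^{k-1}\Big(1+\frac{\theta}{f(j)}\Big),\qquad
h_\theta(n)=\prod_{\ell=1}^{n-1}\Big(1+\frac{\theta}{\ell}\Big).
$$
Let $\mathcal F_n$ be the history of the network up to time $n$. For $n\ge m$, on the event $Z_m(n)=k$,
$$
\mathbb E\big[g_\theta(Z_m(n+1))\mid\mathcal F_n\big]
=g_\theta(k)\Big(1+\frac{f(k)}{n}\cdot\frac{\theta}{f(k)}\Big)
=g_\theta(k)\Big(1+\frac\theta n\Big).
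$$
Therefore
$$
W_{\theta,m}(n)=g_\theta(Z_m(n))\,\frac{h_\theta(m\wedge n)}{h_\theta(n)},\qquad n\ge1,
$$
is a martingale, equal to $1$ for $n\le m$. It is integrable because $Z_m(n)$ takes finitely many values.

We need one fact about infinite products. Since $(1+u)e^{-u}=1+O(|u|^2)$ as $u\to0$,
$$
\prod_j(1+u_j)e^{-u_j}\ \text{ converges to a nonzero limit if }\ \sum_j|u_j|^2<\infty\ \text{ and all }u_j\ne-1. \tag{1}
$$
Take $u_\ell=\theta/\ell$ and recall that $\sum_{\ell<n}1/\ell-\log n$ converges. This shows that
$$
h_\theta(n)/n^\theta\ \text{ converges to a nonzero limit.} \tag{2}
$$

## 3. Strong preference: proof of (a)

Assume $\sum_k f(k)^{-2}<\infty$. Then $\delta:=\frac12\inf f$ lies in $(0,\frac12]$. Put
$$
\Phi(k)=\sum_{j=0}^{k-1}\frac1{f(j)},\qquad X_m(n)=\Phi(Z_m(n))-\log n\qquad(n\ge m).
$$
Since $\Phi$ is strictly increasing, the hubs at time $n$ are the vertices $m\le n$ that maximise $X_m(n)$.

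For $\operatorname{Re}\theta\ge-\delta$ and $n\ge m$, we can write
$$
W_{\theta,m}(n)=h_\theta(m)\,R_\theta(Z_m(n),n)\,e^{\theta X_m(n)},
\qquad
R_\theta(k,n)=\frac{g_\theta(k)}{e^{\theta\Phi(k)}}\cdot\frac{n^\theta}{h_\theta(n)}. \tag{3}
$$
Neither factor of $R_\theta$ vanishes. Both converge to nonzero limits, by (1) with $u_j=\theta/f(j)$ and by (2). So for fixed $\theta$, the function $|R_\theta|$ is bounded above and bounded away from zero. Moreover, as $Z_m(n)\to\infty$,
$$
R_\theta(Z_m(n),n)\to c_\theta\quad\text{almost surely},
$$
where $c_\theta\ne0$ is deterministic and does not depend on $m$.

**Step 1: limits exist ($\theta=\pm\delta$).** The martingales $W_{\delta,m}$ and $W_{-\delta,m}$ are positive. By (3), both $e^{\delta X_m(n)}$ and $e^{-\delta X_m(n)}$ therefore have finite limits almost surely. Hence $X_m(n)$ converges almost surely to a finite limit $L_m$. The variables $L_1,L_2,\dots$ are independent.

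**Step 2: the limits are distinct ($\theta=it$, $t\in\mathbb R$).** Take expectations in (3) and let $n\to\infty$. Bounded convergence gives
$$
1=h_{it}(m)\,c_{it}\,\mathbb E e^{itL_m}.
$$
Comparing this identity for $m$ and $m+1$, we get
$$
\mathbb E e^{itL_{m+1}}=\frac{1}{1+it/m}\;\mathbb E e^{itL_m}.
$$
Thus $L_{m+1}$ has the law of $L_m-\xi/m$, where $\xi$ is an independent exponential variable of mean $1$. In particular, $L_2,L_3,\dots$ have densities. By independence, $L_1,L_2,\dots$ are almost surely pairwise distinct.

**Step 3: late vertices never lead ($\theta=2$).** Doob's inequality gives
$$
\mathbb P\Big(\sup_n W_{2,m}(n)>m^{3/2}\Big)\le m^{-3/2},
$$
which is summable in $m$. Since $h_2(m)=m(m+1)/2$, Borel–Cantelli and (3) show that almost surely, for all large $m$,
$$
\sup_{n\ge m}e^{2X_m(n)}\le Cm^{-1/2}.
$$
So $\sup_{n\ge m}X_m(n)\to-\infty$ as $m\to\infty$, whereas $\inf_nX_1(n)>-\infty$ by Step 1. A hub $m$ at time $n$ satisfies $X_m(n)\ge X_1(n)$. Hence only finitely many vertices are ever hubs.

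By Steps 1 and 2, the one among them with the largest limit $L_m$ is the unique hub at all large times. ∎

## 4. Weak preference: proof of (b)

Assume $\sum_k f(k)^{-2}=\infty$. Put
$$
a=\tfrac1{24},\qquad K_n=1+\max_m Z_m(n).
$$
The positive martingale $W_{a,m}$ converges. So by (2), almost surely,
$$
\sup_n\frac{g_a(Z_m(n))}{n^a}<\infty\quad\text{for every }m. \tag{4}
$$
We will show that, in contrast, almost surely
$$
\frac{g_a(K_n)}{n^a}\longrightarrow\infty. \tag{5}
$$

These two statements imply (b). First suppose $\inf f>0$. If $m$ is a hub at time $n$, then $K_n=Z_m(n)+1$, so
$$
g_a(K_n)\le\Big(1+\frac a{\inf f}\Big)\,g_a(Z_m(n)).
$$
By (4) and (5), this holds for only finitely many $n$.

For general $f$, a persistent hub $m$ would receive infinitely many edges while being a hub. Then $K_n=Z_m(n+1)$ for infinitely many $n$, which again contradicts (4) and (5).

It remains to prove (5).

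**Step 1: a bound on the square of the martingale.** For $\theta>0$,
$$
\frac{g_\theta(k)^2}{g_{2\theta}(k)}=\prod_{j=0}^{k-1}\Big(1+\frac{\theta^2}{f(j)\,(f(j)+2\theta)}\Big). \tag{6}
$$
Let $D(k)=g_a(k)^2/g_{2a}(k)$ be this product at $\theta=a$. Then $D$ increases from $D(0)=1$ to infinity, because
$$
\sum_j\frac1{f(j)(f(j)+2a)}\ \ge\ \frac12\sum_j\min\{1,f(j)^{-2}\}=\infty .
$$
Applying $1+4x\le(1+x)^4$ to the factors of (6) at $\theta=2a$ gives $g_{2a}(k)^2\le D(k)^4g_{4a}(k)$. Also $(1+2a/\ell)^2\ge1+4a/\ell$. Together these give
$$
W_{2a,m}(n)^2\le D(Z_m(n))^4\;W_{4a,m}(n). \tag{7}
$$

**Step 2: averaging over vertices.** For each integer $r\ge1$, define
$$
\tau_{m,r}=\inf\{n\ge1: D(Z_m(n)+1)>r\},\qquad
A_r(n)=\frac1{r^6}\sum_{m=1}^{r^6}W_{2a,m}(n\wedge\tau_{m,r}).
$$
The $\tau_{m,r}$ are stopping times, so $A_r$ is a martingale of mean $1$.

Since $Z_m$ starts at $0$ and increases by at most one per step, $D(Z_m(n\wedge\tau_{m,r}))\le r$. By (7),
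$$
\mathbb E\big[W_{2a,m}(n\wedge\tau_{m,r})^2\big]\le r^4\,\mathbb E\big[W_{4a,m}(n\wedge\tau_{m,r})\big]=r^4 .
$$
The $m$th summand of $A_r(n)$ depends only on $Z_m$, so the summands are independent. Hence $\operatorname{Var}A_r(n)\le r^4/r^6=r^{-2}$ for all $n$. Doob's inequality for the submartingale $(A_r-1)^2$ gives
$$
\mathbb P\Big(\inf_nA_r(n)<\tfrac12\Big)\le 4r^{-2}.
$$
By Borel–Cantelli, almost surely there is an $r_0$ such that
$$
A_r(n)\ge\tfrac12\qquad\text{for all }r\ge r_0\text{ and all }n\ge1. \tag{8}
$$

**Step 3: the maximum is at least the average.** Since (8) holds simultaneously in $r$ and $n$, we may take $r=\lceil D(K_n)\rceil$. This is at least $r_0$ for large $n$, because $K_n\to\infty$.

With this choice $\tau_{m,r}>n$ for every $m$, and $Z_m(n)\le K_n$. As $g_{2a}$ and $h_{2a}$ are increasing, for large $n$ we obtain
$$
\frac12\le A_r(n)\le g_{2a}(K_n)\,\frac{h_{2a}(r^6)}{h_{2a}(n)}
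\le C\,\frac{g_a(K_n)^2}{D(K_n)}\cdot\frac{r^{12a}}{n^{2a}},
$$
where the last inequality uses (2) and the definition of $D$. Now $12a=\frac12$ and $r\le2D(K_n)$, so
$$
\sqrt{D(K_n)}\le C\Big(\frac{g_a(K_n)}{n^a}\Big)^2 .
$$
The left side tends to infinity. This proves (5), and with it the theorem. ∎

## 5. Two remarks

**The laws of the limits.** Iterating Step 2 of Section 3 gives the exact identity
$$
L_m\overset{d}{=}L_1-\sum_{\ell=1}^{m-1}\frac{\xi_\ell}{\ell},
$$
where the $\xi_\ell$ are independent exponential variables of mean $1$, independent of $L_1$. The limit $L_1$ itself need not have a density. For $f(k)=k+1$ we have $Z_1(n)=n-1$, so $L_1$ is constant.

**The condition $\inf f>0$ cannot be dropped from the second assertion of (b).** Set $f(0)=1$ and $n_0=1$. Given $f(0),\dots,f(k-1)$, choose $n_k>n_{k-1}$ with $\mathbb P(Z_1(n_k)<k)\le2^{-k}$. This probability depends only on the values of $f$ already chosen. Then set $f(k)=2^{-k}/n_k$, so that $\sum_k f(k)^{-2}=\infty$.

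In any one step, the probability that some vertex moves from indegree $k$ to $k+1$ is at most $f(k)$. So the maximal indegree at time $n_k$ exceeds $k$ with probability at most $2^{-k}$. By Borel–Cantelli, almost surely vertex $1$ is a hub at time $n_k$ for all large $k$.

## References

1. S. Banerjee and S. Bhamidi, *Persistence of hubs in growing random networks*, Probab. Theory Related Fields 180 (2021), 891–953.
2. S. Dereich and P. Mörters, *Random networks with sublinear preferential attachment: Degree evolutions*, Electron. J. Probab. 14 (2009), 1222–1267. Numbering follows arXiv:0807.4904.
3. R. Durrett, *Probability: Theory and Examples*, 5th ed., Cambridge University Press, 2019.
4. P. Galashin, *Existence of a persistent hub in the convex preferential attachment model*, Probab. Math. Statist. 36 (2016); arXiv:1310.7513.
5. T. Iyer, *Persistent hubs in CMJ branching processes with independent increments and preferential attachment trees*, arXiv:2410.24170.
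6. T. Iyer, *A counter-example to persistence in generalised preferential attachment trees*, arXiv:2604.15007.
7. T. F. Móri, *The maximum degree of the Barabási–Albert random tree*, Combin. Probab. Comput. 14 (2005), 339–348.
8. A. Rudas, B. Tóth and B. Valkó, *Random trees and general branching processes*, Random Structures Algorithms 31 (2007), 186–202.
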